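\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}

\title{\bf Variable selection with external information attains the oracle threshold on every design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
External information, such as the findings of earlier studies, often indicates that some variables in a sparse linear regression are more likely to be active than others. The best possible use of it is made by a Bayes oracle that knows the resulting inclusion probabilities. Available guarantees for procedures that learn these probabilities cover a fixed number of blocks of variables and rest on eigenvalue conditions that can be far from necessary. We prove that, when active variables are rare, learning the inclusion probabilities is asymptotically free on every design matrix. We construct an empirical Bayes selector whose probability of missing the exact support is at most four times that of the oracle, up to a vanishing remainder, when the oracle faces $1+o(1)$ times as many active variables and logarithmically many extra ones per block. The number of blocks may grow, and the result extends to continuous scores from several studies with an unknown smooth link. When effect sizes are unknown, a related selector attains the minimax signal strength of the given design with constant one, under a similar inflation. The method adds a few synthetic signals to the response and checks that they are found again. For Gaussian designs we obtain the exact sample size, which can be smaller by any constant factor than that of every method ignoring the external information.
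\end{abstract}

\noindent{\it Keywords:} support recovery, empirical Bayes, spike-and-slab prior, transfer learning, correlated covariates.

\section{Introduction}

A regression with many variables is rarely the first study of its subject. Earlier experiments and annotations usually give each variable a vector of scores $z_i$ that says something about its relevance. A common way to exploit them is to let prior inclusion probabilities depend on $z_i$, and to estimate this dependence from the data \citep{vdw}. This paper asks whether such a procedure can select variables as well as one that knew the dependence in advance.

We work with the linear model
\begin{equation}\label{eq:model}
y=X\beta+\xi,\qquad \beta_i=a_i\,I(i\in S),
\end{equation}
where $X\in\R^{n\times p}$, $\xi$ is noise, $a_i\neq0$ is the effect size of variable $i$, and $S$ is the set of active variables. Given the external information, variables belong to $S$ independently, with unknown probabilities $\pi_i$. We write $R(\pi)$ for the smallest probability of not recovering $S$ exactly, over all selectors that know $\pi$. No use of the external information can do better than this Bayes oracle.

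The starting point is the work of \citet{rrz}. They split the variables into a fixed number of blocks and show that block-dependent $\ell_0$ penalties, set by an oracle or by empirical Bayes, are consistent under weaker conditions than a common penalty. \citet{rr} give a Bayesian version. These results leave two questions open. The first is optimality. Their necessary conditions concern only $\ell_0$ selectors, and differ from the sufficient ones by a ratio of eigenvalues that is unbounded over designs. The second, posed by \citet{rrz}, is how to treat continuous measures of relevance from several studies.

Our main contribution answers both questions in model~\eqref{eq:model} with rare active variables. If block $j$ has $p_j$ variables, of which $s_j$ are active on average, we construct a selector $\hat S$ that does not know $\pi$ and satisfies
\[
P_\pi(\hat S\neq S)\;\le\;4R(\bar\pi)+o(1),\qquad \bar\pi_i=(1+o(1))\,\frac{s_j+d}{p_j}\quad\text{in block }j,
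\]
where $d$ is essentially logarithmic in the number of blocks. Nothing is assumed about $X$. Its columns may be duplicated or nearly collinear, and $n$ may be smaller than $|S|$. For most designs the oracle's threshold for consistency is not known, and the proof does not compute it. We also give a minimax version, in which the effect sizes are arbitrary within a range and the signal strength is unknown.

There are two obstacles. First, $\pi$ can only be learned approximately, and a small relative error in each $\pi_i$ can change the prior probability of a model by an exponentially large factor. Theorem~\ref{thm:oracle} shows that errors in one direction are harmless on every design. Second, with correlated columns, wrong inclusion probabilities can select a wrong model that appears to confirm them. We exclude such models by adding synthetic signals, or \emph{spike-ins}, to the response. A model fitted to the augmented response cannot tell spike-ins from true signals. If it omits many true signals, it also omits a spike-in, and this can be observed.

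We now place the results in the literature. Optimal orders of the sample size over classes of correlated Gaussian designs are given by \citet{wainwright} and \citet{gao}. Sharp thresholds are known for particular designs, among them orthonormal ones \citep{butucea}, those with sparse Gram matrices \citep{ji,jzz}, and those with independent Gaussian entries \citep{scarlett,reeves}. Recent theory for empirical Bayes in regression studies estimation of the prior under conditions on the design \citep{mss,leedeb,fan}. \citet{trace} prove selection consistency with several source studies in fixed dimension. In information theory, universal decoders match decoders that know the source distribution when the linear code is random or suitably chosen \citep{csiszar}; here the matrix is given and arbitrary. Estimating what a search has missed by planting known targets is the error seeding of \citet{mills}, a form of capture--recapture. Pseudo-variables \citep{wu} and knockoffs \citep{barber} use the complementary device of adding null variables to control false positives.

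Section~\ref{sec:setting} defines the penalties and the oracle, and Section~\ref{sec:oracle} shows that the oracle's penalties need only be known approximately. Section~\ref{sec:data} presents the data-based selectors and the main theorems. Section~\ref{sec:TL} treats transfer learning from continuous scores and quantifies its benefit. All proofs are in the supplementary material.

\medskip\noindent\textbf{Notation:} Models are subsets $M$ of $V=\{1,\dots,p\}$, with $p\ge3$. The columns of $X$ and the entries of $a$ indexed by $M$ are $X_M$ and $a_M$. Blocks $B_1,\dots,B_b$ partition $V$, and we put $p_j=|B_j|$, $M_j=M\cap B_j$, $s_j=\sum_{i\in B_j}\pi_i$ and $s=\sum_js_j$. Inequalities between vectors hold entrywise. Limits are taken as $p\to\infty$, and any quantity not declared fixed may depend on $p$. A selector is a possibly randomized map from data to models. It is consistent if $P(\hat S=S)\to1$.

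\section{Externally-informed penalties and the Bayes oracle}\label{sec:setting}

\subsection{Externally-informed penalization}

Let the effect sizes $a_i\sim G_i$ be independent, where the slab $G_i$ has no atom at zero and may depend on $z_i$. Let $\xi$ have density $\phi$, and let $S$, $a$ and $\xi$ be independent. We write $P_\pi$ for the resulting law. The marginal likelihood of a model and its penalized score are
\[
L_M(y)=\E\,\phi(y-X_Ma_M),\qquad C_\kappa(M;y)=\ln L_M(y)-\sum_{i\in M}\kappa_i .
\]
Maximizing $C_\kappa$ with $\kappa_i=\ln(1/\pi_i-1)$ gives the posterior mode, which attains the oracle risk
\[
R(\pi)=\min_D P_\pi\big(D(y)\neq S\big).
\]
Replacing $L_M$ by its BIC approximation gives the informed $\ell_0$ criterion of \citet{rrz}. We keep $L_M$, because the least-squares $\ell_0$ criterion can miss the optimal threshold on correlated designs even when ideally tuned \citep{ji}.

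\subsection{General assumptions}

The design is an arbitrary fixed matrix; random designs are covered by conditioning. The density $\phi$ is positive and bounded, so the errors may be Gaussian, correlated or heavy-tailed. Except in Section~\ref{ssec:minimax}, the slabs and $\phi$ are known. Unlike in \citet{rrz}, error probabilities are averaged over the support $S$.

\section{Oracle externally-informed penalties}\label{sec:oracle}

Suppose that the oracle succeeds when the inclusion probabilities are $\bar\pi$. Our first result says that, for any smaller true $\pi$, all penalties that correspond to probabilities between $\pi$ and $\bar\pi$ succeed as well.

\begin{thm}\label{thm:oracle}
Let $\epsilon\in(0,1]$, and let $\pi\le\bar\pi$ with $0<\bar\pi_i\le\epsilon/(4\ln p)$ for all $i$. With $P_\pi$-probability at least $1-4R(\bar\pi)-4/p$, the set $S$ is the unique maximizer of $C_\kappa(\cdot\,;y)$ simultaneously for all $\kappa\in\R^p$ such that
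\begin{equation}\label{eq:box}
e^{\epsilon}\pi_i\;\le\; e^{-\kappa_i}\;\le\; e^{-\epsilon}\bar\pi_i\qquad\text{for all } i .
\end{equation}
\end{thm}

Since the statement is simultaneous over a $p$-dimensional box, $\kappa$ may depend on the data in any way. The proof adds random signals to $y$ until the data follow $P_{\bar\pi}$, and then counts the ways in which the enlarged support can be split into old and new signals. This is in the spirit of the planting arguments used for the spread lemma \citep{fknp}. Taking $e^{-\kappa}=e^{-\epsilon}\bar\pi$ shows that the oracle risk is nearly monotone.

\begin{cor}\label{cor:mono}
If $\epsilon$ and $\bar\pi$ are as in Theorem~\ref{thm:oracle} and $\pi\le e^{-2\epsilon}\bar\pi$, then $R(\pi)\le4R(\bar\pi)+4/p$.
\end{cor}

\section{Data-based externally-informed penalties}\label{sec:data}

\subsection{The spike-in selector}

Empirical Bayes estimates of block inclusion probabilities solve a fixed point equation: they equal the average posterior inclusion probabilities that they induce \citep[Lemma 4.1]{rrz}. We look for models with a robust form of this property, and use spike-ins to choose among them. Given $\epsilon\in(0,1/10]$ and $\alpha\in(0,1)$, set
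\[
d=\frac{4}{\epsilon^{2}}\,\ln\frac{4b\ln p}{\alpha}.
\]

\noindent\textbf{Algorithm 1 - Spike-in selector $\hat S$}
\begin{enumerate}
\item Form a set $T$ by including each $i\in B_j$ independently with probability $d/p_j$. Draw new effects $\tilde a_i\sim G_i$ and let $y^+=y+X_T\tilde a_T$.
\item For a model $M$ that meets every block, let $\kappa_j(M)=\ln(p_j/|M_j|)-4\epsilon$. Call $M$ \emph{stable} if it is the unique maximizer of $C_\kappa(\cdot\,;y^+)$ for every choice of block penalties with $|\kappa_j-\kappa_j(M)|\le\epsilon$, $j=1,\dots,b$. Retain the stable models that contain $T$.
\item Say that $M$ \emph{beats} $M'$ if there are more blocks with $|M'_j|>e^\epsilon|M_j|$ than blocks with $|M_j|>e^\epsilon|M'_j|$. If a retained model $M$ beats all other retained models, return $\hat S=M\setminus T$. Otherwise return $\hat S=\emptyset$.
\end{enumerate}

We compare $\hat S$ with the oracle for the inclusion probabilities
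\begin{equation}\label{eq:pibar}
\bar\pi_i=e^{7\epsilon}\,\frac{s_j+d}{p_j},\qquad i\in B_j,
\end{equation}
under two assumptions, neither of which involves $X$ or the signal strength.

\medskip
\noindent(A1)\quad For each $j$ and each $i\in B_j$, $\pi_i\le e^\epsilon s_j/p_j$.

\noindent(A2)\quad For each $i$, $\bar\pi_i\le\epsilon/(4\ln p)$.
\medskip

Assumption A1 says that no variable is much more likely to be active than the average in its block. Assumption A2 says that active variables are rare in every block.

\begin{thm}\label{thm:main}
Assume A1 and A2. For every design $X$,
\[
P_\pi(\hat S\neq S)\;\le\;4R(\bar\pi)+\alpha+\frac4p+2d\sum_{j=1}^b\frac{s_j}{p_j}.
\]
\end{thm}

The last term accounts for spike-ins that fall on active variables. When every block has many more than $d$ active variables, the comparison takes a simple form.

\begin{cor}\label{cor:blocks}
Let $\pi$ be constant on blocks and put $\Lambda=\ln(b\ln p)$. Assume that $\min_js_j/\Lambda\to\infty$, $\max_js_j/p_j=o(1/\ln p)$ and $\Lambda\sum_js_j/p_j\to0$. Fix $\eta\in(0,1)$, and run Algorithm 1 with $\epsilon=\ln(1+\eta)/10$ and $\alpha=1/\ln p$. Then, uniformly over designs,
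\[
R(\pi)\;\le\;P_\pi(\hat S\neq S)\;\le\;16R\big((1+\eta)\pi\big)+o(1).
\]
\end{cor}

Thus, along any sequence of designs, the largest number of active variables that can be recovered is the same with and without knowledge of $\pi$, up to a factor $1+\eta$. For fixed $b$ the conditions reduce to $\ln\ln p\ll s_j\ll p_j/\ln p$. They also allow $b$ to grow as a power of $p$. The blocks need not be informative, so there is no negative transfer in this regime. For fixed $b$ and $\epsilon$, the stable models can be found by maximizing $C_\kappa$ at $O(\ln^bp)$ values of $\kappa$.

\subsection{Necessary conditions}

Theorem~\ref{thm:main} gives the oracle a few extra active variables in each block, and it takes the slabs as known. Neither feature can be dropped from a statement about all designs.

\begin{prop}\label{prop:nec}
Let $\xi\sim N(0,I_n)$ and let $p$ be even.
\begin{enumerate}
\item[(i)] There are designs, known slabs, and vectors $\pi,\pi'\le p^{-1/2}$ that are constant on the same two blocks, such that $R(2\pi)\to0$ and $R(2\pi')\to0$, but no selector is consistent under both $\pi$ and $\pi'$.
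\item[(ii)] Let all effects equal a common value $a\in[1,1+1/p]$. There are designs such that $\sup_\pi R(\pi)\to0$ when $a$ is known, but, for $\pi_i=p^{-1/2}$, no selector is consistent uniformly in $a$.
\end{enumerate}
\end{prop}

\subsection{Unknown effect sizes}\label{ssec:minimax}

By Proposition~\ref{prop:nec}(ii), a selector that does not know the effect sizes must be compared with an oracle that does not know them either. We use a minimax formulation with a random support and fixed effects, as in \citet{jzz}. Let $\xi\sim N(0,I_n)$, let the columns be scaled so that $\|X_i\|\le\sqrt n$, and write $P_{\pi,a}$ for the law of~\eqref{eq:model} with a fixed vector $a$. Given $H\ge1$ and known weights $w_i>0$, which may depend on $z_i$, define the beta-min classes
\[
\mathcal A(\lambda)=\big\{a\in\R^p:\ \lambda w_i\le|a_i|\le H/\sqrt n\ \text{ for all }i\big\}.
\]
For $\gamma\in(0,\infty)^b$ and $\delta\in(0,1)$, let $\lambda_\delta(\gamma)$ be the infimum of the $\lambda>0$ for which some selector $D$ satisfies
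\begin{equation}\label{eq:mm}
P_{\pi',a}\big(D(y)\neq S\big)\le\delta\quad\text{for all }a\in\mathcal A(\lambda)\text{ and all $\pi'$ with $\pi_i'\le\gamma_j$ on each $B_j$}.
\end{equation}
This is the exact minimax signal strength of the design $X$, for an oracle that is told the signal strength and the block sparsities $\gamma$.

\begin{thm}\label{thm:minimax}
Fix $c>0$. Let $\eta\in(0,1/2]$, suppose that $b$, $H$ and $1/\eta$ are $p^{o(1)}$, and that $p_j\ge p^c$ for all $j$. There is $\bar d=p^{o(1)}$ such that, for every design, every $\delta$ and every $\tau>0$, one selector $\hat S$ has the following property. Let $\pi_i\le\min\{e^\eta s_j/p_j,\,p^{-c}\}$ on each $B_j$, and put $\bar\gamma_j=e^{5\eta}(s_j+\bar d)/p_j$. Then
\[
P_{\pi,a}(\hat S\neq S)\le2\delta+o(1)\qquad\text{for all }a\in\mathcal A\big(\lambda_\delta(\bar\gamma)+\tau\big),
\]
where the $o(1)$ term does not depend on $X$, $\pi$, $a$, $\delta$ or $\tau$.
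\end{thm}

The selector knows neither the sparsities nor the signal strength. The arbitrarily small $\tau$ only ensures that~\eqref{eq:mm} has a solution. The bound on $H$ leaves ample room above the usual critical scale $\sqrt n|a_i|\asymp\sqrt{\ln p}$. The inflation is invisible to first order in standard cases. For example, in an orthonormal design the critical value of $\sqrt n|a_i|$ in block $j$ is about $\sqrt{2\ln p_j}+\sqrt{2\ln s_j}$ \citep{butucea}, and the inflation changes $\ln s_j$ by $o(\ln p)$ when $s_j\ge1$.

\section{Structural transfer learning}\label{sec:TL}

\subsection{Continuous scores from several studies}

Let $z_i\in[0,1]^q$ collect the scores of variable $i$ in a fixed number $q$ of source studies, for instance its log-ranks divided by $\ln p$. We assume nothing about how the $z_i$ are distributed or how they relate to $X$. We only require a smooth link.

\medskip
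\noindent(A3)\quad $\pi_i=p^{-f(z_i)}$, where $f:[0,1]^q\to[c,C]$ satisfies $|f(z)-f(z')|\le C\|z-z'\|^c$, for fixed $c\in(0,1]$ and $C<\infty$.
\medskip

The function $f$ may depend on $p$, and $f$, $c$ and $C$ are unknown. Assumption A3 includes logistic models for $\pi_i$ with coefficients of order $\ln p$, provided that $\pi_i\le p^{-c}$.

\medskip
\noindent\textbf{Algorithm 2 - Transfer from continuous scores $\hat S^{\rm tr}$}
\begin{enumerate}
\item Divide $[0,1]^q$ into cubes of side $1/m$, with $m=\lceil e^{\sqrt{\ln p}}\rceil$. The variables whose scores lie in the same cube form a block. Discard the blocks with fewer than $\ln^5p$ variables.
\item Run Algorithm 1 on the remaining variables, with $\epsilon=\alpha=1/\ln p$.
\end{enumerate}

Let $\rho_i$ be the probability that variable $i$ is a spike-in. The vector $\rho$ depends only on the scores.

\begin{cor}\label{cor:TL}
Assume A3. Then $\sum_i\rho_i=p^{o(1)}$ and, for every fixed $\eta>0$, uniformly over designs and scores,
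\[
P_\pi(\hat S^{\rm tr}\neq S)\;\le\;16R\big((1+\eta)(\pi+\rho)\big)+o(1).
\]
\end{cor}

\subsection{Benefits of external information}

By Corollary~\ref{cor:TL}, the performance of $\hat S^{\rm tr}$ on a design can be found by a calculation with known inclusion probabilities. We carry one out for Gaussian designs. With equal $\pi_i$, thresholds of the following form are known \citep{scarlett,reeves}. Write $h(\pi)=\sum_i\pi_i\ln(1/\pi_i)$, which to first order is the entropy of $S$ given the scores.

\begin{prop}\label{prop:gauss}
Assume A3 and $s\ge p^c$. Let $X$ and $\xi$ have independent $N(0,1)$ entries, let $a_i=1$ for all $i$, and fix $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $n\ge(1+\eta)\,2h(\pi)/\ln s$, then $\hat S^{\rm tr}$ is consistent.
\item[(ii)] If $n\le(1-\eta)\,2h(\pi)/\ln s$, then no selector is consistent.
\item[(iii)] If $n\le(1-\eta)\,2s\ln(p/s)/\ln s$, then no selector that ignores the scores, meaning one that is equivariant under permutations of the columns of $X$, is consistent.
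\end{enumerate}
\end{prop}

For example, suppose that a source study lists $\sqrt p$ variables, each active in the target with probability $p^{-\vartheta}$, $0<\vartheta<1/2$, and that the others are active with probability $1/p$. Every method that ignores the list then needs $1+1/(2\vartheta)$ times as many observations as $\hat S^{\rm tr}$, to first order. This factor is unbounded as $\vartheta\to0$.

\section{Discussion}

When active variables are rare, not knowing how external information relates to the support costs a vanishing relative increase in sparsity and a few variables per block. This holds on every design, so threshold calculations for a known prior transfer to data-based selectors whenever they tolerate this inflation.

The results have three limitations. They assume independent inclusions given the external information. They do not cover blocks in which a constant fraction of the variables is active, which \citet{rrz} allow under their eigenvalue conditions. They are also statistical rather than computational, since each maximization of $C_\kappa$ is a subset selection problem. It remains open whether plain marginal maximum likelihood, without spike-ins, has the same property on every design.

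\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}

\section{Proofs}

\subsection{Auxiliary results}

We use Bernstein's inequality in the following form. If $N$ is a sum of independent Bernoulli variables, $\E N\le\mu$ and $0<t\le1$, then
\begin{equation}\label{eq:bern}
P\big(|N-\E N|\ge t\mu\big)\le2e^{-t^2\mu/3}.
\end{equation}

\begin{lem}\label{lem:tv}
Let $q_1,\dots,q_k\ge0$ have sum at most one. The law of $k$ independent indicators with means $q_l$, and the law of $k$ mutually exclusive indicators with the same means, are within total variation distance $\sum_{l\ne l'}q_lq_{l'}$.
\end{lem}

\begin{proof}
Since $\prod_l(1-q_l)\ge1-\sum_lq_l$, the second law exceeds the first only at the unit vectors. At the $l$-th unit vector the excess is $q_l\{1-\prod_{l'\ne l}(1-q_{l'})\}\le q_l\sum_{l'\ne l}q_{l'}$.
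\end{proof}

For nonnegative vectors with $\pi+\rho\le1$, define the \emph{split experiment} $(\pi,\rho)$ as follows. Independently for each $i$, and independently of $(a,\xi)$, put $i$ in $S$ with probability $\pi_i$, in $T$ with probability $\rho_i$, and otherwise in neither. Thus $S$ and $T$ are disjoint. Set
\[
U=S\cup T,\qquad y=X_Sa_S+\xi,\qquad y^+=y+X_Ta_T .
\]
Then $(S,y)$ follows $P_\pi$ and $(U,y^+)$ follows $P_{\pi+\rho}$.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(i)] In the split experiment, for every model $M$,
\[
P(T\subseteq M\mid U,y^+)\le\exp\Big(-\sum_{i\in U\setminus M}\frac{\rho_i}{\pi_i+\rho_i}\Big).
\]
\item[(ii)] Suppose instead that $T$ is drawn independently of $(S,y)$, with inclusion probabilities $\rho$, and that $y^+=y+X_T\tilde a_T$ with new effects $\tilde a_i\sim G_i$. The law of $(S,T,y^+)$ is then within total variation distance $2\sum_i\pi_i\rho_i$ of its law in the split experiment.
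\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $(S,T)$, the density of $y^+$ is $L_U$, which depends only on $U$. Hence, given $(U,y^+)$, the elements of $U$ belong to $T$ independently with probabilities $\rho_i/(\pi_i+\rho_i)$. The event $T\subseteq M$ requires that no element of $U\setminus M$ does.

(ii) Given a disjoint pair $(S,T)$, the law of $y^+$ is the same in both experiments. Apply Lemma~\ref{lem:tv} with $k=2$ to each coordinate of $(S,T)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:oracle}}

\subsubsection{Proof of Theorem~\ref{thm:oracle}}

The proof has three steps. We first bound the expectation of a weighted sum of likelihood ratios by a number close to one. We then observe that the true model accounts for nearly all of it. Finally, we show that a failure of any penalty in~\eqref{eq:box} makes one of the other terms large.

Work in the split experiment $(\pi,\bar\pi-\pi)$. Let $D$ be the oracle for $\bar\pi$, so that $P(D(y^+)\ne U)=R(\bar\pi)$. For each model $M$ define
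\[
Z_M=I\big(D(y^+)=U\big)\,\frac{L_M(y)}{L_S(y)}\;p^{-2|M\cap T|}\prod_{i\in M\setminus U}\frac{\bar\pi_i}{1-\bar\pi_i}\prod_{i\in S\setminus M}\frac{1-\bar\pi_i}{\pi_i}.
\]

\emph{Step 1.} For $r\in\{0,1,2\}^p$, let $Q_r$ be the law of $\xi+\sum_iX_ig_i$, where $g_i$ is the sum of $r_i$ independent draws from $G_i$. Given $(S,T)$, the vector $y$ has the positive density $L_S$ and is independent of $a_T$. A change of measure gives
\[
\E\Big[I\big(D(y^+)=U\big)\frac{L_M(y)}{L_S(y)}\;\Big|\;S,T\Big]=Q_{1_M+1_T}(D=U),
\]
where $1_M$ is the indicator vector of $M$. Multiply by the probability of $(S,T)$ and by the other factors of $Z_M$, and sum over all $M$ and all disjoint $S,T$. We obtain
\begin{equation}\label{eq:sum}
\E\sum_MZ_M\le\sum_{S,T,M}Q_{1_M+1_T}(D=S\cup T)\prod_{i=1}^pv_i ,
\end{equation}
where the inequality allows for pairs $(S,T)$ of probability zero. The factor $v_i$ is given in the next table, together with $r_i=I(i\in M)+I(i\in T)$ and $u_i=I(i\in U)$.
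\[
\begin{array}{c|cccccc}
I(i\in S)&0&1&0&1&0&0\\
I(i\in T)&0&0&0&0&1&1\\
I(i\in M)&0&0&1&1&0&1\\\hline
(r_i,u_i)&(0,0)&(0,1)&(1,0)&(1,1)&(1,1)&(2,1)\\
v_i&1-\bar\pi_i&1-\bar\pi_i&\bar\pi_i&\pi_i&\bar\pi_i-\pi_i&p^{-2}(\bar\pi_i-\pi_i)
\end{array}
\]
Put $q_i(0)=1-\bar\pi_i$, $q_i(1)=\bar\pi_i$ and $q_i(2)=p^{-2}$. For each value of $(r_i,u_i)$, the corresponding entries $v_i$ add up to at most $q_i(r_i)$, which does not depend on $u_i$. Grouping the terms of~\eqref{eq:sum} by $(r,U)$ therefore gives
\[
\E\sum_MZ_M\le\sum_r\prod_iq_i(r_i)\sum_UQ_r(D=U)=(1+p^{-2})^p\le1+\frac2p .
\]

\emph{Step 2.} The term with $M=S$ is $Z_S=I(D(y^+)=U)$, and its mean is $1-R(\bar\pi)$. Hence
\begin{equation}\label{eq:rest}
\E\sum_{M\ne S}Z_M\le R(\bar\pi)+\frac2p .
\end{equation}

\emph{Step 3.} Let
\[
W_M=\frac{L_M(y)}{L_S(y)}\prod_{i\in M\setminus S}e^{-\epsilon}\bar\pi_i\prod_{i\in S\setminus M}\frac{e^{-\epsilon}}{\pi_i}.
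\]
Every $\kappa$ in~\eqref{eq:box} satisfies $\exp\{C_\kappa(M;y)-C_\kappa(S;y)\}\le W_M$. It thus suffices to bound the probability of the event $\mathcal B$ that $W_M\ge1$ for some $M\ne S$. On $\mathcal B$, let $M$ be the first such model in a fixed order. Both $\mathcal B$ and $M$ are functions of $(S,y)$.

Given $(S,y)$, each $i\notin S$ belongs to $T$ with probability $(\bar\pi_i-\pi_i)/(1-\pi_i)\le\bar\pi_i\le\epsilon/(4\ln p)$. By Markov's inequality, with conditional probability at least $1/2$,
\[
|M\cap T|\le\frac{\epsilon|M\setminus S|}{2\ln p},\qquad\text{that is,}\qquad p^{-2|M\cap T|}\ge e^{-\epsilon|M\setminus S|}.
\]
We also have $\prod_{i\in M\setminus U}\bar\pi_i/(1-\bar\pi_i)\ge\prod_{i\in M\setminus S}\bar\pi_i$, and $1-\bar\pi_i\ge1-\epsilon/4\ge e^{-\epsilon}$. If in addition $D(y^+)=U$, these inequalities give $Z_M\ge W_M\ge1$. By~\eqref{eq:rest} and Markov's inequality,
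\[
\tfrac12P(\mathcal B)\le P\big(D(y^+)\ne U\big)+P\Big(\sum_{M\ne S}Z_M\ge1\Big)\le2R(\bar\pi)+\frac2p ,
\]
which proves the theorem. \qed

\subsection{Proofs of Section~\ref{sec:data}}

\subsubsection{Proof of Theorem~\ref{thm:main}}

We show that $U=S\cup T$ is stable, that there are few other stable models, and that each stable model not beaten by $U$ is very likely to miss a spike-in.

Let $\rho_i=d/p_j$ on $B_j$, and let $\mu_j=s_j+d$. The output of Algorithm 1 is a function of $(T,y^+)$. By Lemma~\ref{lem:split}(ii), we may work in the split experiment $(\pi,\rho)$ at a cost of $2\sum_i\pi_i\rho_i=2d\sum_js_j/p_j$ in probability. By A1,
\begin{equation}\label{eq:plus}
\pi_i+\rho_i\le e^\epsilon\frac{\mu_j}{p_j}\qquad\text{and}\qquad\frac{\rho_i}{\pi_i+\rho_i}\ge e^{-\epsilon}\frac d{\mu_j},\qquad i\in B_j .
\end{equation}

\emph{Step 1: $U$ is stable.} Since $1-e^{-\epsilon}\ge0.95\,\epsilon$, inequality~\eqref{eq:bern} shows that
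\begin{equation}\label{eq:count}
e^{-\epsilon}\mu_j\le|U_j|\le e^\epsilon\mu_j\qquad\text{for all }j,
\end{equation}
except with probability $2be^{-\epsilon^2d/4}\le\alpha/2$. Under~\eqref{eq:count}, block penalties with $|\kappa_j-\kappa_j(U)|\le\epsilon$ satisfy
\[
e^\epsilon(\pi_i+\rho_i)\le e^{2\epsilon}\frac{\mu_j}{p_j}\le e^{-\kappa_j}\le e^{6\epsilon}\frac{\mu_j}{p_j}=e^{-\epsilon}\bar\pi_i,\qquad i\in B_j .
\]
Let $\mathcal E$ be the event that~\eqref{eq:count} holds and $U$ is stable. By A2, Theorem~\ref{thm:oracle} applies to $(U,y^+)\sim P_{\pi+\rho}$, and gives
\[
P(\mathcal E)\ge1-4R(\bar\pi)-4/p-\alpha/2 .
\]
The event $\mathcal E$ and the collection of stable models are determined by $(U,y^+)$. From now on we condition on a value of $(U,y^+)$ in $\mathcal E$.

\emph{Step 2: counting stable models.} For a stable $M$, let
\[
J(M)=\big\{j:\ \big|\ln(|M_j|/|U_j|)\big|>\epsilon\big\}.
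\]
Define block penalties $\kappa^M$ as follows. For $j\notin J(M)$ take $\kappa^M_j=\kappa_j(U)$. For $j\in J(M)$ take a multiple of $2\epsilon$ nearest to $\kappa_j(M)$. In both cases $|\kappa^M_j-\kappa_j(M)|\le\epsilon$. So $M$ is the unique maximizer of $C_{\kappa^M}(\cdot\,;y^+)$, and $\kappa^M$ determines $M$. In particular, $J(M)=\emptyset$ implies $M=U$.

Since $\kappa_j(M)\in[-4\epsilon,\ln p-4\epsilon]$, at most $2+\ln(p)/(2\epsilon)\le\ln(p)/\epsilon$ multiples of $2\epsilon$ can occur. Hence at most $(b\ln(p)/\epsilon)^l$ stable models have $|J(M)|=l$.

\emph{Step 3: recapture.} Let $M\ne U$ be stable with $|J(M)|=l\ge1$, and suppose that $U$ does not beat $M$. Then $|M_j|<e^{-\epsilon}|U_j|$ in at least $l/2$ blocks. In each of them, by~\eqref{eq:count},
\[
|U_j\setminus M|\ge(1-e^{-\epsilon})|U_j|\ge0.95\,\epsilon\,e^{-\epsilon}\mu_j .
\]
Lemma~\ref{lem:split}(i) and~\eqref{eq:plus} give
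\[
P(T\subseteq M\mid U,y^+)\le\exp\big(-\tfrac l2\cdot0.95\,e^{-2\epsilon}\epsilon d\big)\le e^{-l\epsilon d/3}.
\]
By Step 2, the conditional probability that some such $M$ is retained is at most $\sum_{l\ge1}x^l$, where $x=(b\ln(p)/\epsilon)\,e^{-\epsilon d/3}$. With $N=4b\ln(p)/\alpha\ge4$,
\[
x=\frac\alpha{4\epsilon}\,N^{1-4/(3\epsilon)}\le\frac{\alpha}{4\epsilon}\,4^{-1/\epsilon}\le\frac\alpha4 ,
\]
so the sum is at most $\alpha/3$. Outside this event, $U$ is retained and beats every other retained model. Two models cannot beat each other, so the algorithm returns $U\setminus T=S$. Adding up the exceptional probabilities proves the theorem. \qed

\subsubsection{Proof of Corollary~\ref{cor:blocks}}

The lower bound is the definition of $R(\pi)$. Here $d=O(\Lambda)=o(\min_js_j)$. So for large $p$,
\[
e^{2\epsilon}\bar\pi\le e^{10\epsilon}\pi=(1+\eta)\pi\le\epsilon/(4\ln p).
\]
Thus A1 and A2 hold, and the last three terms in Theorem~\ref{thm:main} vanish. Corollary~\ref{cor:mono} gives $R(\bar\pi)\le4R((1+\eta)\pi)+4/p$. \qed

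\subsubsection{Proof of Proposition~\ref{prop:nec}}

Let $p=2m$, $B_1=\{1,\dots,m\}$, $B_2=V\setminus B_1$ and $A=4\sqrt{\ln p}$. In both parts $n\le p$, so $\max_k|\xi_k|<A/2$ with probability tending to one.

\textbf{Part (i).} Take $X=A\,[\,I_m\;\;I_m\,]$ and $a_i=1$. Let $\pi$ equal $p^{-1/2}$ on $B_1$ and $0$ on $B_2$, and let $\pi'$ be the reverse. An oracle knows which block contains $S$, and recovers $S$ by thresholding $y$ at $A/2$. However, $y$ has the same law under $\pi$ and $\pi'$. A consistent selector must return a nonempty subset of $B_1$ under $\pi$, and a nonempty subset of $B_2$ under $\pi'$. These disjoint events cannot both have probability tending to one.

\textbf{Part (ii).} Take $n=m+1$ and the design for which
\[
y_k=A\beta_k+\xi_k\quad(k\le m),\qquad y_{m+1}=4^p\sum_{i=1}^m\beta_i+A\sum_{i=1}^m2^i\beta_{m+i}+\xi_{m+1}.
\]
If $a$ is known and $\max_k|\xi_k|<A/2$, then $y_1,\dots,y_m$ determine $S_1$, and $y_{m+1}$ then determines $S_2$ through a binary expansion. This holds for every $S$.

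Now let $a$ be uniform on $[1,1+1/p]$. Replacing $a$ by $1$ in $y_1,\dots,y_m$ changes the law of $(S,y)$ by at most $A\sqrt m/p=o(1)$ in total variation. Given $S$, the signal in $y_{m+1}$ is uniform on $[x,(1+1/p)x]$, where $0\le x-4^p|S_1|\le A2^{m+1}$. If $S_1\ne\emptyset$, replacing $x$ by $4^p|S_1|$ changes this law by $O(pA2^{m}4^{-p})=o(1)$, and $P(S_1=\emptyset)\to0$. After both replacements, $y$ is independent of $S_2$. Every selector therefore has success probability, averaged over $a$, at most $(1-p^{-1/2})^m+o(1)\to0$. \qed

\subsubsection{Proof of Theorem~\ref{thm:minimax}}

Since the effects are unknown, we add spike-ins of all sizes on a fine grid. Those that happen to match the true effects play the role of $T$ in Lemma~\ref{lem:split}. We use them to estimate the block sparsities, and then round the estimates on a randomly shifted grid, as in \citet{ilps}, to remove their dependence on the data.

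\emph{The selector.} In this proof set
\[
\epsilon=\frac{\eta}{b\lceil\ln p\rceil},\qquad d=\frac{b\ln p}{\epsilon^{2}},\qquad K=\lceil bdH\ln p\rceil,\qquad\bar d=2Kd=p^{o(1)},
\]
and $\rho_i=d/p_j$ on $B_j$. Let $\ell(\gamma)=\lambda_\delta(\gamma)+\tau$, which is nondecreasing in $\gamma$. Let $D_\gamma$ satisfy~\eqref{eq:mm} with $\lambda=\ell(\gamma)$. Define the grids
\[
\Gamma=\{e^{-l\eta}:\ l\in\mathbb Z,\ 0\le l\le\ln(p)/\eta\}^b,\qquad\mathcal N=\{\pm lH/(K\sqrt n):\ l=1,\dots,K\}.
\]
Draw independent Bernoulli$(\rho_i)$ variables $I_{i,x}$ for $i\in V$ and $x\in\mathcal N$. For $\gamma\in\Gamma$, let
\[
y_\gamma=y+\sum_{(i,x):\ |x|\ge\ell(\gamma)w_i}I_{i,x}\,x\,X_i ,
\]
let $T_\gamma$ be the set of $i$ with $I_{i,x}=1$ for some pair $(i,x)$ in this sum, and put
\[
c_j(\gamma)=\frac{|(D_\gamma(y_\gamma)\setminus T_\gamma)\cap B_j|+\bar d}{p_j}.
\]
The selector has three steps. It returns $\emptyset$ if no $\gamma$ is accepted in the first.
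\begin{enumerate}
\item Accept $\gamma\in\Gamma$ if $T_\gamma\subseteq D_\gamma(y_\gamma)$ and $c(\gamma)\le\gamma$.
\item Let $\tilde\gamma$ minimize $\ell(e^{3\eta}\gamma)$ over accepted $\gamma$. For each $j$, let $\hat c_j$ be the minimum of $c_j(\gamma)$ over accepted $\gamma\le e^{3\eta}\tilde\gamma$.
\item Draw $\theta$ uniformly from $\{0,\epsilon,2\epsilon,\dots,\eta-\epsilon\}$. Round each $e^{2\eta}\hat c_j$ up to the grid $\{e^{l\eta+\theta}:l\in\mathbb Z\}$, obtaining $\hat\gamma$. Return $D_{\hat\gamma}(y)$.
\end{enumerate}

\emph{Three events.} Write $\nu_j=s_j+\bar d$ and $\omega_j=\nu_j/p_j$, so that $\bar\gamma=e^{5\eta}\omega$ and $a\in\mathcal A(\ell(\bar\gamma))$. Call $\gamma$ \emph{valid} if $\ell(\gamma)\le\ell(\bar\gamma)$; then $a\in\mathcal A(\ell(\gamma))$. For large $p$ there is $\gamma^*\in\Gamma$ with $e^\eta\omega\le\gamma^*\le e^{2\eta}\omega$, and it is valid. Consider the following events.
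\begin{enumerate}
\item[$\mathcal E_1$:] $I_{i,x}=0$ for all $i\in S$ and $x\in\mathcal N$, and $\big||S_j|-s_j\big|\le\epsilon\nu_j$ for all $j$.
\item[$\mathcal E_2$:] $D_{\gamma^*}(y_{\gamma^*})=S\cup T_{\gamma^*}$.
\item[$\mathcal E_3$:] Every valid $\gamma\in\Gamma$ with $T_\gamma\subseteq D_\gamma(y_\gamma)$ has $|S_j\setminus D_\gamma(y_\gamma)|\le\epsilon\nu_j$ for all $j$.
\end{enumerate}
By a union bound and~\eqref{eq:bern}, $\mathcal E_1$ fails with probability at most $b\bar dp^{-c}+2bp^{-b/3}=o(1)$.

For $\mathcal E_2$, make the indicators $I(i\in S)$ and $I_{i,x}$, $x\in\mathcal N$, mutually exclusive for each $i$. By Lemma~\ref{lem:tv} this costs at most $b(2\bar d+\bar d^{\,2})p^{-c}=o(1)$. Then $y_{\gamma^*}$ follows model~\eqref{eq:model} with support $S\cup T_{\gamma^*}$. Its inclusion probabilities are at most $\pi_i+\bar d/p_j\le e^\eta\omega_j\le\gamma^*_j$. Its effects can be drawn in advance, independently of the support, and they lie in $\mathcal A(\ell(\gamma^*))$. By~\eqref{eq:mm}, $\mathcal E_2$ fails with probability at most $\delta+o(1)$.

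For $\mathcal E_3$, let $x_i\in\mathcal N$ be $a_i$ rounded away from zero. Put $T=\{i:I_{i,x_i}=1\}$ and $y^+=y+X_Tx_T$. Condition on the other indicators $I_{i,x}$ and on any randomization used by the $D_\gamma$, all of which are independent of $(S,T,y^+)$. For valid $\gamma$ we have $|x_i|\ge|a_i|\ge\ell(\gamma)w_i$. So $T\subseteq T_\gamma$, and $y_\gamma$ is $y^+$ plus a fixed vector. Thus $M^\gamma=D_\gamma(y_\gamma)$ is a function of $y^+$, and a failure of $\mathcal E_3$ implies that
\begin{equation}\label{eq:miss}
T\subseteq M^\gamma\ \text{ and }\ |S_j\setminus M^\gamma|>\epsilon\nu_j\quad\text{for some valid $\gamma\in\Gamma$ and some $j$}.
\end{equation}
Since the noise is standard Gaussian, replacing $x_T$ by $a_T$ in $y^+$ changes the law of $(S,T,y^+)$ by at most
\[
\E\|X_T(x_T-a_T)\|\le bdH/K=o(1)
\]
in total variation. By Lemma~\ref{lem:split}(ii), with $G_i$ the point mass at $a_i$, a further change of $2bdp^{-c}=o(1)$ leads to the split experiment $(\pi,\rho)$. There $\rho_i/(\pi_i+\rho_i)\ge d/(2\nu_j)$ on $B_j$, and~\eqref{eq:miss} implies $|U_j\setminus M^\gamma|>\epsilon\nu_j$. By Lemma~\ref{lem:split}(i), its probability is at most $|\Gamma|e^{-\epsilon d/2}$. This vanishes, because $\ln|\Gamma|\le b\ln(p)/\eta$ and $\epsilon d\ge b\ln^2(p)/\eta$.

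\emph{Conclusion.} Suppose that the three events hold and that $p$ is large. Then $c(\gamma^*)\le e^\epsilon\omega\le\gamma^*$, so $\gamma^*$ is accepted. Every valid accepted $\gamma$ satisfies
\begin{equation}\label{eq:lower}
c_j(\gamma)\ge\frac{|S_j|-\epsilon\nu_j+\bar d}{p_j}\ge(1-2\epsilon)\,\omega_j\ge e^{-3\epsilon}\omega_j .
\end{equation}
By the choice of $\tilde\gamma$, we have $\ell(e^{3\eta}\tilde\gamma)\le\ell(e^{3\eta}\gamma^*)\le\ell(\bar\gamma)$. So every $\gamma\le e^{3\eta}\tilde\gamma$ is valid, including $\tilde\gamma$. By~\eqref{eq:lower}, $\tilde\gamma\ge c(\tilde\gamma)\ge e^{-\eta}\omega$, and hence $\gamma^*\le e^{3\eta}\tilde\gamma$. The minimum defining $\hat c_j$ therefore runs over valid vectors and includes $\gamma^*$. It follows that
\[
e^{-3\epsilon}\omega_j\le\hat c_j\le e^\epsilon\omega_j .
\]
Let $\gamma^\theta$ be the result of the rounding step with $\omega$ in place of $\hat c$. Then $\hat\gamma=\gamma^\theta$, unless the shifted grid meets one of the intervals $[e^{2\eta-3\epsilon}\omega_j,e^{2\eta+\epsilon}\omega_j]$. This has probability at most $5b\epsilon/\eta=o(1)$. Finally, $\gamma^\theta$ is independent of the data and $e^{2\eta}\omega\le\gamma^\theta\le e^{3\eta}\omega$. It is therefore valid and dominates $\pi$, so $P(D_{\gamma^\theta}(y)\ne S)\le\delta$ by~\eqref{eq:mm}. The total error probability is at most $2\delta+o(1)$. \qed

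\subsection{Proofs of Section~\ref{sec:TL}}

\subsubsection{Proof of Corollary~\ref{cor:TL}}

There are $b\le m^q=p^{o(1)}$ retained blocks and $d=O(\ln^{5/2}p)$, so $\sum_i\rho_i=bd=p^{o(1)}$. At most $m^q\ln^5p$ variables are discarded, each active with probability at most $p^{-c}$. So none is active with probability $1-o(1)$. Given this event, the data follow model~\eqref{eq:model} on the retained variables.

By A3, the ratio of two inclusion probabilities in one block is at most $\exp\{C(\sqrt q/m)^c\ln p\}$, which is below $e^\epsilon$ for large $p$. This gives A1, and also $\bar\pi\le e^{8\epsilon}(\pi+\rho)$, where we extend $\bar\pi$ by zero to the discarded variables. Put $\pi'=(1+\eta)(\pi+\rho)$. Since $\pi_i\le p^{-c}$ and $\rho_i=O(\ln^{-5/2}p)$, for large $p$ we have
\[
e^{2\epsilon}\bar\pi\le\pi'\le\epsilon/(4\ln p).
\]
Hence A2 holds, and Corollary~\ref{cor:mono} gives $R(\bar\pi)\le4R(\pi')+4/p$. The last term in Theorem~\ref{thm:main} is at most $2bdp^{-c}=o(1)$, and the result follows. \qed

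\subsubsection{Proof of Proposition~\ref{prop:gauss}}

Write $h=h(\pi)$, so that $h\ge cs\ln p$, and let $\pi'=(1+\eta/4)(\pi+\rho)$. Since $x\ln(1/x)$ is subadditive and $h(\rho)\le bd\ln p=o(h)$, we have $h(\pi')\le(1+\eta/4+o(1))h$. Let $\Pi_\pi(M)$ be the prior probability of $M$. Under $P_\pi$, the variable $-\ln\Pi_\pi(S)$ has mean $h+O(s)$ and variance $O(s\ln^2p)$, so it equals $h+o_P(h)$. In the same way, $-\ln\Pi_{\pi'}(S)=h(\pi')+o_P(h)$ under $P_{\pi'}$.

\textbf{Part (i).} By Corollary~\ref{cor:TL}, applied given $X$, it suffices to find a selector that is consistent under $\pi'$. The set $\mathcal T=\{M:\Pi_{\pi'}(M)\ge e^{-(1+\eta/2)h}\}$ has at most $e^{(1+\eta/2)h}$ elements and contains $S$ with probability tending to one. Select the $M\in\mathcal T$ that minimizes $\|y-X1_M\|$. Given $S$, a model that differs from $S$ in $l$ variables fits at least as well as $S$ with probability at most
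\[
\E\exp\big(-\|X(1_M-1_S)\|^2/8\big)=(1+l/4)^{-n/2}.
\]
Let $l_0=s/\ln^2p$. Since $s\ge p^c$, we have $\frac n2\ln(1+l_0/4)\ge(1+\eta-o(1))h$. So the models in $\mathcal T$ with $l>l_0$ contribute $o(1)$ in total. For $1\le l\le l_0$, concavity gives $\frac n2\ln(1+l/4)\ge lh/l_0\ge cl\ln^3p$. There are at most $p^l$ models for each $l$, so these also contribute $o(1)$.

\textbf{Parts (ii) and (iii).} Each entry of $y$ has variance $1+s$, so the mutual information between $S$ and $(X,y)$ is at most $\frac n2\ln(1+s)$. Let $\mathcal S_t$ be the event that $\hat S=S$ and that $S$ has prior probability at most $e^{-t}$. If $S$ were independent of $(X,y)$, this event would have probability at most $e^{-t}$. The data processing inequality therefore gives
\[
t\,P(\mathcal S_t)\le\tfrac n2\ln(1+s)+\ln2 .
\]
For (ii), take $t=(1-\eta/2)h$. Then $P(\hat S=S)\le P(\mathcal S_t)+o(1)\le(1-\eta)/(1-\eta/2)+o(1)$.

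For (iii), permute the entries of $\pi$ uniformly at random. The columns of $X$ are exchangeable, so this leaves the success probability of an equivariant selector unchanged. Under the permuted prior, $S$ has prior probability at most $\binom p{|S|}^{-1}\le\exp\{-(1-o_P(1))s\ln(p/s)\}$. The same argument applies with $t=(1-\eta/2)s\ln(p/s)$. \qed

\end{document}
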